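\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\Sph{\mathbb S}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Real Quartics and the Petrovsky--Oleinik Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Petrovsky--Oleinik inequality bounds the Euler characteristic of a real projective hypersurface, or of the regions it separates. It is sharp for curves and surfaces, and its sharpness in higher dimensions is an old problem. We construct quartic threefolds and quartic fourfolds that attain the bound. We also show that the bound is correct within a factor of two in every dimension and degree.
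\end{abstract}
\maketitle

\section{Introduction}

A nonsingular real hypersurface $X\subset\PP^{N-1}$ of degree $d$ is defined by a real form $f$ in $N$ variables. The normalized gradient of $f$ maps the unit sphere to itself, and its degree is the \emph{index} $\ind(f)$. This number records an Euler characteristic. If $N$ is even, then $\chi(\RR X)=1-\ind(f)$. If $N$ is odd and $d$ is even, then $\ind(f)=\chi\{f\geq0\}-\chi\{f\leq 0\}$, both regions being taken in $\RR\PP^{N-1}$. In Arnol$'$d's formulation \cite{Arn78}, the inequality of Petrovsky and Oleinik \cite{PO49} says that, for $Nd$ even,
\begin{equation}\label{eq:PO}
|\ind(f)|\ \leq\ \Pi_N(d)\ :=\ \text{coefficient of $u^{N(d-2)/2}$ in }(1+u+\cdots+u^{d-2})^N .
\end{equation}
For quartics in $N=3,4,5,6$ variables the bounds are $7,\,19,\,51,\,141$.

Our subject is the question whether \eqref{eq:PO} is sharp. The answer is yes for plane curves, by Petrovsky \cite{Pet38}, and for surfaces, by Viro \cite{Vir79}. Degtyarev and Kharlamov report these results in their survey \cite{DK00}, and they list higher dimensions as open. Quadrics and cubics are easy in every dimension (see Example~\ref{ex:cubic}). The first cases to decide are therefore quartic threefolds and, among hypersurfaces of even dimension, quartic fourfolds.

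The bound \eqref{eq:PO} also holds for homogeneous vector fields that are not gradients. Khovanskii \cite{Kho79} showed that it is sharp in that larger class, but this does not produce hypersurfaces. Orevkov \cite{Ore} studied the inequality for hypersurfaces obtained by patchworking. For $N$ even, a unimodular triangulation always makes $\chi(\RR X)$ equal to the signature of $X$, by a theorem of Bertrand \cite{Ber10}. For quartic fourfolds this is $100$, while \eqref{eq:PO} allows $142$. Euler characteristics of patchworked threefolds were studied by Demory \cite{Dem23}. We know of no earlier case of equality in \eqref{eq:PO} with $N\geq5$ and $d\geq4$.

Our first result decides the two cases above.

\begin{theorem}\label{thm:1}
The following nonsingular real varieties exist:
\begin{enumerate}[(a)]
\item a quartic threefold in $\PP^4$ of index $51=\Pi_5(4)$, dividing $\RR\PP^4$ into two parts of Euler characteristics $26$ and $-25$;
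\item a quartic fourfold $X\subset\PP^5$ of index $-141=-\Pi_6(4)$, so that $\chi(\RR X)=142$;
\item for every $d\geq1$, complete intersection surfaces $Z$ of multidegrees $(2,d)$ and $(2,2,d)$ that attain Comessatti's lower bound $\chi(\RR Z)=2-h^{1,1}(Z)$.
\end{enumerate}
\end{theorem}

The proof runs from (c) to (a) and (b). In Section~\ref{sec:surfaces} we stack copies of a toric surface along rational curves whose nodes are all solitary. Each such node lowers the Euler characteristic by two (Proposition~\ref{prop:stack}). In Section~\ref{sec:quartics} we obtain quartics from these surfaces by perturbing squares of quadrics. For the fourfold we must also place two nodes of the right signature on an intersection of two quadrics (Proposition~\ref{prop:pencil}).

We do not decide whether equality occurs for the remaining pairs with $N\geq 5$ and $d\geq4$. Our second result limits how far the bound can be from the truth, uniformly in both parameters.

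\begin{theorem}\label{thm:2}
Let $N,d\geq3$ with $Nd$ even. There is a nonsingular real form $f$ of degree $d$ in $N$ variables such that $|\ind(f)|>\frac12\,\Pi_N(d)$.
\end{theorem}

The proof, in Section~\ref{sec:general}, measures the jump of the index across a hypersurface with many real nodes. The nodal hypersurfaces are known ones: Chmutov's sums of Chebyshev polynomials (see \cite{AGV88}), and symmetric quartics of the kind studied by Goryunov \cite{Gor94}.

\section{An invitation to the index}\label{sec:index}

We first fix notation. For a semialgebraic set, $\chi$ denotes the Euler characteristic with compact supports. It is additive and multiplicative, and it is the usual Euler characteristic on compact sets. We write $\Sph^{N-1}$ for the unit sphere in $\RR^N$.

\begin{definition}
Real forms $f_1,\dots,f_r$ are \emph{transverse over $\RR$} if their differentials are linearly independent at every nonzero real common zero.
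\end{definition}

A small perturbation of such forms preserves the topology of their real zero set. A general small perturbation makes the complex zero set nonsingular. Hence it suffices to construct forms that are transverse over $\RR$. For a single such form, the index is defined and locally constant. It is given by the formula of Khimshiashvili and Arnol$'$d (see \cite{Arn78}):
\begin{equation}\label{eq:ind}
\ind(f)\ =\ 1-\chi\bigl(\{f\leq0\}\cap\Sph^{N-1}\bigr).
\end{equation}

\begin{lemma}\label{lem:jump}
Let $Nd$ be even, let $g$ be a real form of degree $d\geq2$ that is transverse over $\RR$, and let $\ell\neq0$ be a real linear form. Let $c_0$ be a critical value of $g$ on the real affine space $\{\ell=1\}$. Suppose that there are exactly $\nu$ critical points with this value, all nondegenerate of Morse index $j$. Then $\ind(g-c\,\ell^d)$ changes by $-2\nu(-1)^j$ as $c$ increases through $c_0$.
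\end{lemma}

\begin{proof}
Along $\ell=0$ the gradient of $g-c\,\ell^d$ equals that of $g$, so no real singular point appears there. On the hemisphere $\ell>0$, the set in \eqref{eq:ind} gains $\nu$ cells of dimension $j$. If $d$ is even, the same happens on the other hemisphere. If $d$ is odd, the set loses $\nu$ cells of dimension $N-1-j$ there. This has the same effect on $\chi$, because $N$ is then even.
\end{proof}

\begin{example}\label{ex:cubic}
Let $N$ be even, $g=\sum x_i^3$ and $\ell=\sum x_i$. The gradient of $g$ lies in the nonnegative orthant, so $\ind(g)=0$. A critical point of $g$ on $\{\ell=1\}$ has $j<N/2$ coordinates equal to $-1/(N-2j)$, and the others equal to $1/(N-2j)$. Its value is $(N-2j)^{-2}$ and its Morse index is $j$. Lemma~\ref{lem:jump} gives
\[
|\ind(g-\ell^3)|\ =\ 2\,\Bigl|\sum_{j<N/2}(-1)^j\binom Nj\Bigr|\ =\ \binom{N}{N/2}\ =\ \Pi_N(3).
\]
These are the classical analogues of the Clebsch cubic surface.
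\end{example}

Our other tool is the perturbation of a square. This device goes back to Wiman's plane curves, and Bihan \cite{Bih03} used it in higher dimensions. It matters for us that the zero set of $P$ below may be singular.

\begin{lemma}\label{lem:square}
Let $P,Q$ be polynomial functions on a compact nonsingular real algebraic set $M$. Suppose that $d(Q|_M)\neq0$ wherever $P=Q=0$. For all small $\varepsilon>0$, zero is a regular value of $P^2-\varepsilon Q$ on $M$, and
\[
\chi\{P^2-\varepsilon Q\leq0\}\ =\ \chi\{P=0,\ Q\geq0\}.
\]
\end{lemma}

\begin{proof}
At a zero of $P^2-\varepsilon Q$ with $Q=0$ we have $P=0$, so the differential is $-\varepsilon\,dQ\neq0$. The other zeros form a level set of $P^2/Q$, and this function has finitely many critical values.

The set on the left is the disjoint union of the set on the right and $\{Q>0,\ 0<P^2/Q\leq\varepsilon\}$. By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR98}, the latter is semialgebraically a product with $(0,\varepsilon]$ when $\varepsilon$ is small. Its Euler characteristic is thus zero.
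\end{proof}

\section{The search for extremal surfaces}\label{sec:surfaces}

We now construct the surfaces in Theorem~\ref{thm:1}(c). The induction on the degree is that of Harnack \cite{Har76}, which Viro \cite{Vir79} carried over to surfaces in $\PP^3$. We run it inside cones, in three steps:
\begin{enumerate}
\item[\ref{ssec:curves}] on two toric surfaces, we find rational curves with only solitary nodes;
\item[\ref{ssec:stack}] we glue copies of the toric surface along these curves;
\item[\ref{ssec:ci}] we smooth the ambient cone and compare with the Hodge numbers.
\end{enumerate}

\subsection{Curves with solitary nodes}\label{ssec:curves}

Let $x,y$ be affine coordinates on $\PP^1\times\PP^1$. We consider two images of this surface:
\begin{align*}
S_2&=\{z_0z_2=z_1z_3\}\subset\PP^3, & (z_0:z_1:z_2:z_3)&=(1:x:xy:y),\\
S_4&=\{z_0z_2=z_1z_3=z_4^2\}\subset\PP^4, & (z_0:\dots:z_4)&=(1:x^2:x^2y^2:y^2:xy).
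\end{align*}
The surface $S_e$ has degree $e$. The first is $\PP^1\times\PP^1$ itself, and the second is its quotient by $(x,y)\mapsto(-x,-y)$. The four \emph{corners}, where $x,y\in\{0,\infty\}$, give the four singular points of $S_4$. Summing over torus orbits, we find $\chi(\RR S_e)=4-8+4=0$ in both cases.

Forms of degree $k$ on $S_2$ are polynomials of bidegree $(k,k)$. On $S_4$ they are the invariant polynomials of bidegree $(2k,2k)$. By adjunction, the curve cut out by such a form has arithmetic genus
\begin{equation}\label{eq:genus}
g_k=(k-1)^2\ \text{ on }S_2,\qquad\quad g_k=(k-1)^2+k^2\ \text{ on }S_4 .
\end{equation}

A real ordinary node of a curve is \emph{solitary} if its two branches are complex conjugate. The curves in the next lemma are rational Harnack curves, as in Kenyon and Okounkov \cite{KO06}. We verify directly the properties we need.

\begin{lemma}\label{lem:curve}
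For every $k\geq1$ there is a real rational curve $C_k=\{c_k(x,y)=0\}$ of bidegree $(k,k)$ with the following properties.
\begin{enumerate}[(i)]
\item It avoids the corners. It meets each of the lines $x=0,\infty$ and $y=0,\infty$ in $k$ real points, whose coordinates on that line have distinct squares.
\item Its image in $S_e$, for $e=2,4$, has exactly $g_k$ singular points. They are solitary nodes, and they lie in the torus.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=(1+\tau)/(1-\tau)$, and consider the parametrization $(x,y)=(\tau^k,s^k)$. In the upper half-plane, the level sets of $\arg\tau$ are rays from $0$, and those of $\arg s$ are circular arcs from $-1$ to $1$. Each ray meets each arc once, transversally. Hence $(\arg\tau,\arg s)$ is a diffeomorphism onto $(0,\pi)^2$. We obtain $(k-1)^2$ points of the upper half-plane at which $x$ and $y$ are both real, and $k^2$ points at which both are purely imaginary. They persist under small real perturbations of the parametrization.

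Write $x$ and $y$ as quotients of binary forms of degree $k$. These four forms have $k$-fold zeros at $\tau=0,\infty,-1,1$. Perturb each so that it has $k$ distinct real zeros, and let $C_k$ be the new image. The function $y^2$ remains injective near $\tau=0$ and near $\tau=\infty$. The same holds for $x^2$ near $\tau=-1$ and near $\tau=1$. In particular, each point of the image in $S_e$ with $x=0$ has a single, unramified preimage. The parametrization is therefore birational onto that image, and (i) follows.

Each of the $(k-1)^2$ parameter values $\tau$ above has the same image as $\bar\tau$. On $S_4$ this also holds for the other $k^2$ values. So $g_k$ disjoint conjugate pairs are identified. The delta invariants of the image add up to $g_k$, and a point with $r$ branches has delta invariant at least $\binom r2$. Consequently the pairs give distinct ordinary nodes, and there are no other singular points.
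\end{proof}

\begin{lemma}\label{lem:rows}
Fix $e\in\{2,4\}$ and $d\geq1$. There are real forms $R_0=1,R_1,\dots,R_d$, with $\deg R_k=k$ and not vanishing at the corners, such that the following holds on $S_e$ for $1\leq k<d$.
\begin{enumerate}[(i)]
\item The singular points of the curve $R_k=0$ are $g_k$ solitary nodes in the torus.
\item The curves $R_k=0$ and $R_{k+1}=0$ meet transversally in $e\,k(k+1)$ points, all real.
\item The form $R_{k-1}R_{k+1}$, of even degree, is positive at the nodes of $R_k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_k=c_k$ if $e=2$, and $r_k(x,y)=c_k(x,y)\,c_k(-x,-y)$ if $e=4$. This polynomial has bidegree $(m_k,m_k)$ with $m_k=ek/2$. It has $m_k$ simple real zeros on each boundary line. For small $\lambda>0$, set
\[
R_k=\pm\, r_k(x,y)\quad\text{for $k$ odd},\qquad R_k=\pm\, r_k(\lambda x,\lambda y)\quad\text{for $k\geq2$ even}.
\]
Then (i) holds by Lemma~\ref{lem:curve}.

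Let $i$ be odd and $j$ even. Substitute $x=\xi/\lambda$ in $\lambda^{m_i}R_i=R_j=0$, and let $\lambda\to0$. For $\xi\neq0$, the limit of the first equation says that $y$ is a zero of $r_i$ on the line $x=\infty$. The limit of the second is $r_j(\xi,0)=0$. These equations have $m_im_j$ simple real solutions in the torus, which persist for small $\lambda$. Exchanging $x$ and $y$ gives $m_im_j$ further solutions. By B\'ezout's theorem there are no others. This proves (ii), since for $e=4$ the quotient map identifies the solutions in pairs.

For (iii), we work in the chart $z_0=1$. If $k$ is odd, the nodes of $R_k=0$ do not move, and $R_{k-1}R_{k+1}$ tends to its nonzero constant term. If $k$ is even, the nodes have the form $(x/\lambda,y/\lambda)$ with $xy$ real and nonzero. There $R_{k-1}R_{k+1}$ is dominated by its top term, a nonzero multiple of $(xy)^{ek}$. In both cases the sign is the same at all nodes. We make it positive by choosing the signs of $R_2,R_3,\dots$ in turn.
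\end{proof}

\subsection{Stacking toric surfaces}\label{ssec:stack}

Let $Y_e$ be the projective cone over $S_e$, with one new coordinate $t$. We identify $S_e$ with the section $t=0$.

We use the specialization formula for the Euler characteristic; see \cite[Section 3]{MP97}. Let $\varphi$ be a continuous semialgebraic function on a compact semialgebraic set. For $p\in\varphi^{-1}(0)$, let $F_p$ be the part of $\varphi^{-1}(\varepsilon)$ in a closed ball of radius $r$ around $p$, where $0<\varepsilon\ll r\ll1$. The number $\chi(F_p)$ is independent of the choice of semialgebraic coordinates. For small $\varepsilon>0$,
\begin{equation}\label{eq:special}
\chi\bigl(\varphi^{-1}(\varepsilon)\bigr)\ =\ \sum_{a\in\mathbb Z}a\cdot\chi\{p\in\varphi^{-1}(0):\chi(F_p)=a\}.
\end{equation}

\begin{proposition}\label{prop:stack}
For $e\in\{2,4\}$ and $d\geq1$ there is a real form $G_d(z,t)$ of degree $d$, monic in $t$, whose zero set $Z_d\subset Y_e$ has the following properties.
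\begin{enumerate}[(i)]
\item Over each corner, $G_d$ has $d$ distinct nonzero real roots $t$.
\item At each point of $\RR Z_d$ where $Y_e$ is smooth, $G_d|_{Y_e}$ has nonzero differential.
\item $\displaystyle \chi(\RR Z_d)\,=\,-\sum_{k=1}^{d-1}\bigl(e\,k(k+1)+2g_k\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the forms of Lemma~\ref{lem:rows}, and define
\[
G_0=1,\qquad G_1=t+R_1,\qquad G_{k+1}=t\,G_k+\varepsilon_{k+1}R_{k+1},
\]
where each $\varepsilon_{k+1}>0$ is chosen small after $G_k$ is fixed. These forms are monic, so their zero sets $Z_k$ avoid the vertex of the cone. The surface $Z_1$ is isomorphic to $S_e$, and it satisfies (i)--(iii) for degree one. We assume these properties in degree $k$ and prove them in degree $k+1$. Property (i) is clear.

Along $t=0$, the forms $G_k$ and $\partial G_k/\partial t$ are positive multiples of $R_k$ and $R_{k-1}$. Hence $\RR Z_k$ meets $\RR S_e$ in the real curve $\Gamma=\{R_k=0\}$, and it does so transversally except at the solitary nodes. We apply \eqref{eq:special} to the set of pairs $(p,\varepsilon)\in\RR Y_e\times[-1,1]$ with $tG_k+\varepsilon R_{k+1}=0$, and to $\varphi=\varepsilon$. The special fiber is $\RR Z_k\cup\RR S_e$. Working in affine charts, we distinguish four kinds of points $p$ on it.

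\begin{itemize}
\item \emph{Points outside $\Gamma$.} The family is locally trivial near $p$. This follows from (ii), or, over a corner, from the simplicity of the root in $t$. So $\chi(F_p)=1$.

\item \emph{Smooth points of $\Gamma$ with $R_{k+1}\neq0$.} The functions $t$ and $u=G_k/R_{k+1}$ are part of a coordinate system. The equation is $tu=-\varepsilon$. So $F_p$ consists of two discs, and $\chi(F_p)=2$.

\item \emph{The $e\,k(k+1)$ points of $\Gamma$ with $R_{k+1}=0$.} Here $t$, $u=G_k$ and $w=R_{k+1}$ are coordinates. The fiber $F_p$ is the graph $w=-tu/\varepsilon$ over a star-shaped region, and $\chi(F_p)=1$.

\item \emph{The $g_k$ solitary nodes.} We can write $G_k/R_{k+1}=U\cdot\bigl(t\pm(u^2+w^2)\bigr)$, where $u,w$ are local coordinates on $\RR S_e$. The function $U$ is positive by Lemma~\ref{lem:rows}(iii). Take $\pm U^{1/2}t$, $U^{1/4}u$, $U^{1/4}w$ as new coordinates. The equation becomes $t(t+u^2+w^2)=-\varepsilon$, that is,
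\[
u^2+w^2\ =\ -t-\varepsilon/t .
\]
This forces $t<0$. So $F_p$ is swept out by rotating an arc that misses the axis. It is an annulus, and $\chi(F_p)=0$.
\end{itemize}

Formula \eqref{eq:special} now gives
\begin{align*}
\chi(\RR Z_{k+1})&=\chi(\RR Z_k\cup\RR S_e)+\chi(\Gamma)-e\,k(k+1)-2g_k\\
&=\chi(\RR Z_k)+\chi(\RR S_e)-e\,k(k+1)-2g_k .
\end{align*}
Since $\chi(\RR S_e)=0$, this proves (iii). In all four local models the nearby fiber is a regular level set wherever $Y_e$ is smooth. Property (ii) follows by compactness.
\end{proof}

\subsection{Complete intersections}\label{ssec:ci}

It remains to remove the singular lines of $Y_4$. We use the quadrics
\[
A_\delta=z_0z_2-z_4^2+\delta(z_1^2+z_3^2),\qquad B_\delta=z_1z_3-z_4^2+\delta(z_0^2+z_2^2).
\]

\begin{corollary}\label{cor:ci}
Let $G_d$ be as in Proposition~\ref{prop:stack}.
\begin{enumerate}[(i)]
\item For $e=2$, the forms $z_0z_2-z_1z_3$ and $G_d$ are transverse over $\RR$. Their zero set in $\RR\PP^4$ has Euler characteristic $2-\frac13(4d^3-9d^2+11d)$.
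\item For $e=4$ and small $\delta>0$, the forms $A_\delta,B_\delta,G_d$ are transverse over $\RR$. Their zero set in $\RR\PP^5$ has Euler characteristic $2-\frac13(8d^3-12d^2+22d)$.
\end{enumerate}
For $d=4$ these numbers are $-50$ and $-134$.
\end{corollary}

\begin{proof}
Part (i) follows by inserting \eqref{eq:genus} into Proposition~\ref{prop:stack}.

For $e=4$, the surface $Z_d$ has $4d$ real singular points. Near each of them, the equation $G_d=0$ can be solved for $t$. In the chart $z_0=1$, the equation $A_\delta=0$ eliminates $z_2$, and $B_\delta=0$ reads $z_4^2-z_1z_3=\delta(1+z_2^2)$. For $\delta>0$ the quadratic cone thus becomes a one-sheeted hyperboloid, which lowers $\chi$ by one. The other three corners behave in the same way, by symmetry. The Euler characteristic is therefore $-4d-\sum_{k=1}^{d-1}(8k^2+2)$, as claimed.
\end{proof}

By the standard formulas for complete intersections \cite{Kha05}, the Hodge numbers $h^{1,1}$ in multidegrees $(2,d)$ and $(2,2,d)$ are $\frac13(4d^3-9d^2+11d)$ and $\frac13(8d^3-12d^2+22d)$. Thus Corollary~\ref{cor:ci} proves Theorem~\ref{thm:1}(c).

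\section{Quartic threefolds and fourfolds}\label{sec:quartics}

We next pass from surfaces to quartics. For the fourfold, we first deform the cone $\{A_\delta=B_\delta=0\}$ so that its vertex splits into two nodes. We identify quadratic forms with their symmetric matrices, and $\adj$ denotes the adjugate.

\begin{proposition}\label{prop:pencil}
Fix a sufficiently small $\delta>0$. There are real pencils of quadrics in $\PP^5$, arbitrarily close to the pencil spanned by $A_\delta$ and $B_\delta$, with the following properties.
\begin{enumerate}[(i)]
\item The base locus $W$ has exactly two singular points. They are real, and they are as close as we wish to the vertex $z=0$.
\item Both are ordinary nodes, of signature $(3,1)$ up to sign.
\item Some real member $P$ of the pencil has negative determinant.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard $A=A_\delta$ and $B=B_\delta$ as forms in the five variables $z$. The point $(1,1,1,1,1)$ is a smooth point of $S_4$. Hence $A$ and $B$ have a real common zero $v$ that tends to it as $\delta\to0$.

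Let $L=\alpha A+\beta B$ and $L'=\alpha'A+\beta'B$. Since $v^TLv=v^TL'v=0$, the number $(L'v)^T\adj(L)(L'v)$ is unchanged when a multiple of $L$ is added to $L'$. It follows that
\begin{equation}\label{eq:q}
(L'v)^T\adj(L)\,(L'v)\ =\ (\alpha\beta'-\alpha'\beta)^2\,q(L),
\end{equation}
where $q$ is homogeneous of degree two in $\alpha,\beta$. Both $\alpha^2q$ and $\beta^2q$ are polynomials, so $q$ is a binary quadratic form. For $\delta=0$ we compute
\[
\det L=-\tfrac1{16}\alpha^2\beta^2(\alpha+\beta),\qquad (Bv)^TL^{-1}(Bv)=\frac1\beta-\frac1{\alpha+\beta},\qquad q=-\tfrac1{16}\alpha\beta .
\]
Put $Q_1=A+B$ and $Q_2=A+2B$. For small $\delta$, these forms are nondegenerate, $q$ has two distinct zeros, and
\begin{equation}\label{eq:signs}
q(Q_1)<0,\qquad q(Q_2)<0,\qquad q(3Q_1-2Q_2)>0 .
\end{equation}

For small $\rho>0$, consider the pencil spanned by $Q_1(z)$ and $Q_2(z-\rho tv)$. By \eqref{eq:q}, its determinant is
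\[
\det\bigl(\lambda_1Q_1(z)+\lambda_2Q_2(z-\rho tv)\bigr)\ =\ -\rho^2\lambda_1^2\lambda_2^2\;q(\lambda_1Q_1+\lambda_2Q_2).
\]
It is negative for $(\lambda_1,\lambda_2)=(3,-2)$. This proves (iii).

A singular point of $W$ lies in the kernel of a member of the pencil. Since the point also lies on all other members, that member is a multiple zero of the determinant. The only multiple zeros are the two generators. Their kernels are the points $(z:t)=(0:1)$ and $(\rho v:1)$, and both lie on $W$. This proves (i).

At $(0:1)$ the second generator is smooth, with tangent hyperplane $(Q_2v)^Tz=0$. The tangent cone of $W$ is given by the restriction of $Q_1$ to this hyperplane. The determinant of the restriction has the sign of $(Q_2v)^T\adj(Q_1)(Q_2v)=q(Q_1)$, which is negative by \eqref{eq:signs}. A form in four variables with negative determinant has signature $(3,1)$ or $(1,3)$. The other point is treated by exchanging $Q_1$ and $Q_2$.
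\end{proof}

We shall use that a compact $3$-manifold has half the Euler characteristic of its boundary.

\begin{proof}[Proof of Theorem~\ref{thm:1}(a)]
Let $G=G_4$ be the quartic for $e=2$, and put $P=z_0z_2-z_1z_3+\rho t^2$ with $\rho>0$ small. By Corollary~\ref{cor:ci}, the forms $P,G$ are transverse over $\RR$, and their zero set in $\Sph^4$ has Euler characteristic $-100$. This surface bounds the $3$-manifold $\{P=0,\ G\geq0\}\subset\Sph^4$, which therefore has Euler characteristic $-50$. By Lemma~\ref{lem:square} and \eqref{eq:ind}, the quartic $P^2-\varepsilon G$ has index $51$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(b)]
Let $G=G_4$ be the quartic for $e=4$. Fix $\delta>0$ small enough for both Corollary~\ref{cor:ci} and Proposition~\ref{prop:pencil}. Choose the pencil in that proposition close to the one spanned by $A_\delta$ and $B_\delta$, and let $P,P'$ be a real basis of it with $\det P<0$. Then $P,P',G$ are transverse over $\RR$, and their zero set in $\RR\PP^5$ has Euler characteristic $-134$. Since $G$ is monic in $t$, it is positive at the two nodes of $W$.

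The link of each node in $\RR W$ is a pair of $2$-spheres, with Euler characteristic $4$. Removing two small open cones from $\RR W\cap\{G\geq0\}$ leaves a compact $3$-manifold with $\chi=\frac12(-134+8)=-63$. Each open cone has $\chi=1-4=-3$. Passing to the double cover, we obtain
\[
\chi\bigl(\{P=P'=0,\ G\geq0\}\cap\Sph^5\bigr)\ =\ 2\,(-63-6)\ =\ -138 .
\]

Let $M=\{P=0\}\cap\Sph^5$. Both inertia indices of $P$ are odd, so $M$ is a product of two spheres of even dimension, and $\chi(M)=4$. Apply Lemma~\ref{lem:square} on $M$ to $H=P'^2-\varepsilon G$. The zero set of $H$ in $M$ is a closed $3$-manifold, and $\chi(M\cap\{H\leq0\})=-138$. Hence
\[
\chi\bigl(M\cap\{H\geq0\}\bigr)\ =\ 4+138\ =\ 142 .
\]
Now apply Lemma~\ref{lem:square} on $\Sph^5$ to $f=P^2-\varepsilon'H$. By \eqref{eq:ind}, this quartic has index $-141$.
\end{proof}

\section{Hypersurfaces of any degree}\label{sec:general}

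The proof of Theorem~\ref{thm:2} compares two estimates. The first is due to Mattner and Roos \cite{MR08}. They show that a sum of $N\geq3$ independent variables, each uniform on $m\geq2$ consecutive integers, takes any given value with probability less than $\sqrt{6/(\pi(m^2-1)N)}$. For $m=d-1$ this says
\begin{equation}\label{eq:MR}
\Pi_N(d)\ <\ (d-1)^N\sqrt{\frac{6}{\pi\,d(d-2)\,N}} .
\end{equation}
The second is a lower bound for the binomial distribution.

\begin{lemma}\label{lem:mode}
For $n\geq1$ and $0\leq p\leq1$ we have $\ \max_j\binom nj p^j(1-p)^{n-j}\geq1/\sqrt{2(n+1)}$.
\end{lemma}

\begin{proof}
Put $m=n+1$, and choose $j\in\{0,\dots,n\}$ with $j/m\leq p\leq(j+1)/m$. The $j$-th term is unimodal in $p$, so its minimum on this interval occurs at an endpoint $p=i/m$. There it equals $\binom mi p^i(1-p)^{m-i}$. This is $1$ if $i\in\{0,m\}$. Otherwise it is at least $1/\sqrt{8mp(1-p)}\geq1/\sqrt{2m}$, by \cite[Chapter 10, Lemma 7]{MS77}.
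\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $I$ be the maximum of $|\ind(f)|$ over nonsingular real forms of degree $d$ in $N$ variables. If two such forms have indices that differ by $2\nu$, then $I\geq\nu$. The case $d=3$ is Example~\ref{ex:cubic}.

Let $d=4$. At a critical point of $\sum x_i^4$ on $\Sph^{N-1}$, some $k\geq1$ coordinates equal $\pm1/\sqrt k$ and the others vanish. There are $\binom Nk2^k$ such points. They are nondegenerate, with value $1/k$ and Morse index $N-k$. By \eqref{eq:ind}, the index of $\sum x_i^4-c\,(\sum x_i^2)^2$ jumps by $\pm\binom Nk2^k$ at $c=1/k$. Lemma~\ref{lem:mode} with $p=2/3$ gives $2I\geq3^N/\sqrt{2(N+1)}$. Combined with \eqref{eq:MR}, this yields
\[
\Bigl(\frac{I}{\Pi_N(4)}\Bigr)^2\ >\ \frac{\pi N}{6(N+1)}\ >\ \frac14 .
\]

Let $d\geq5$, and put $n=N-1$. The Chebyshev polynomial $T_d$ has $a=\lceil(d-1)/2\rceil$ local minima with value $-1$, and $b=\lfloor(d-1)/2\rfloor$ local maxima with value $1$. Let $g$ be the homogenization of $T_d(x_1)+\cdots+T_d(x_n)+n+1$. This form is transverse over $\RR$: its affine critical values are positive, and its restriction to the hyperplane at infinity is a Fermat form. There are $\binom nj a^{n-j}b^j$ affine critical points with value $2j+1$, all nondegenerate of Morse index $j$. By Lemma~\ref{lem:jump},
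\begin{equation}\label{eq:cheb}
I\ \geq\ \max_j\binom nj a^{n-j}b^j .
\end{equation}

For $d=5$ the number $N$ is even, and $a=b=2$. The right side of \eqref{eq:cheb} equals $4^{N-1}2^{-N}\binom N{N/2}$. By Wallis's inequality this is at least $4^{N-1}\sqrt{2/(\pi(N+1))}$. Hence \eqref{eq:MR} gives $(I/\Pi_N(5))^2>5N/(16(N+1))\geq1/4$, because $N\geq4$.

For $d\geq6$, Lemma~\ref{lem:mode} turns \eqref{eq:cheb} into $I\geq(d-1)^{N-1}/\sqrt{2N}$. By \eqref{eq:MR},
\[
\Bigl(\frac{I}{\Pi_N(d)}\Bigr)^2\ >\ \frac{\pi}{12}\cdot\frac{d(d-2)}{(d-1)^2}\ \geq\ \frac{2\pi}{25}\ >\ \frac14 . \qedhere
\]
\end{proof}

\end{document}
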